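\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{fcthm*}{Finite Cork Theorem}
\newcommand{\thistheoremname}{}
\newtheorem{genericthm}[theorem]{\thistheoremname}
\newenvironment{namedtheorem}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm}}
  {\end{genericthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\smallskip}
\newcommand{\bz}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\id}{\textup{id}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\ac}{\textup{AC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\bcs}{\mathbin{\natural}}

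\begin{document}

\title{Higher Order Corks from a Common Middle Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Finite Cork Theorem of Melvin and Schwartz, which says that finitely many smooth structures on a closed simply-connected $4$-manifold can all be reached by twisting one cork. The relative version is included. We give the relevant h-cobordisms a common middle level and work there, so that no involutory corks have to be built or combined.
\end{abstract}

\maketitle

\parskip 3pt
\setcounter{section}{-1}

\section{Introduction}

By a \emph{cork} we mean a pair $(C,h)$ in which $C$ is a compact contractible $4$-manifold and $h$ is a diffeomorphism from $\del C$ to itself.\footnote{Manifolds are smooth and oriented. Diffeomorphisms and homeomorphisms preserve orientation.} Its \emph{order} is the order of $h$, and it is \emph{involutory} when that order is $2$. When $C$ lies in the interior of a $4$-manifold $X$, it can be cut out and glued back to form the \emph{cork twist}
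$$
X_{C,h} \ = \ (X-\interior C)\cup_h C.
$$

Akbulut \cite{akbulut} discovered that such a twist can change the smooth structure of $X$. Curtis, Freedman, Hsiang and Stong \cite{cfhs} and Matveyev \cite{matveyev} went on to show that one twist, which can be taken to be involutory, suffices to pass between any two homeomorphic closed simply-connected $4$-manifolds. Kirby \cite{kirby} gives a unified account. After examples of higher order had appeared in \cite{akmr,tange}, Melvin and Schwartz \cite{ms} proved the corresponding result for any finite number of manifolds.

\begin{fcthm*}
Let $X=X_0,X_1,\dots,X_{n-1}$ be homeomorphic closed simply-connected $4$-manifolds. Then $X$ contains a cork $(C,h)$ of order $n$ such that $X-C$ is simply-connected and $X_{C,h^i}\cong X_i$ for every $i$.
\end{fcthm*}

This note reproves the theorem in the strongest form given in \cite{ms}, which allows homology sphere boundaries and controls the handle structure of $C$ (Theorem~\ref{main} below).

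The proof in \cite{ms}, which appears to be the only one in the literature, has two stages. A relative involutory cork theorem first supplies a cork for each $X_i$. These corks may overlap, and a consolidation theorem then repositions them and encloses them in a larger cork. Each stage has its own finger moves, its own round of handle slides, its own recognition of $4$-spheres and its own symmetrization.

Here we combine the h-cobordisms instead of the corks, and the second stage disappears. An h-cobordism from $X$ to $X_i$ begins with surgery inside a small ball. If these balls are disjoint, then a single $4$-manifold $Z$ contains the belt spheres and attaching spheres of all the h-cobordisms. Spheres from different h-cobordisms may cross, but this turns out to be harmless. Finger moves can still make their complement simply-connected (Lemma~\ref{complement}), and the crossings only turn a diagonal group presentation into a triangular one (Lemma~\ref{surgery}). Thus the classical argument for two manifolds, run once in $Z$, proves the theorem for every $n$.

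The common middle level and these two observations are what is new. The handle slides that control the complement of the cork are due to Stong \cite{stong,cfhs}. The ordering of clasps and the $5$-ball in Lemma~\ref{surgery} come from \cite{kirby}, where the $5$-ball is credited also to Bi\v zaca. The pinwheel is Matveyev's trick \cite{matveyev} as extended in \cite{akmr,ms}. All of these are proved below, and no cork theorem is assumed. We quote only Wall's theorem on h-cobordisms, the effect of a finger move on the fundamental group, and standard handle theory.

\section{Preliminaries}

\noindent{\bf AC corks}\par\nobreak\smallskip

We draw $1$-handles as dotted circles. The attaching circle of each $2$-handle then spells a \emph{word} in the meridians of the dotted circles, well defined up to conjugacy and inversion. As in \cite{ms}, an \emph{AC cork} is a manifold built from $B^4$ with $1$- and $2$-handles so that the words of the $2$-handles are exactly the generators, each occurring once. No boundary map is implied by this term. AC corks are contractible, and their boundary sums are AC corks.

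We use two familiar facts. First, if some $2$-handle has the generator $x$ as its word, then slides over that handle will delete the letters $x^{\pm1}$ from all the other words. Second, $E\times I\cong B^5$ for every AC cork $E$. Indeed, homotopic links in a $4$-manifold are isotopic, so the handles of $E\times I$ cancel.

\head{Pinwheels}

The next lemma converts a list of interchangeable contractible pieces into one periodic cork. Compare the lemma of the same name in \cite{ms}.

\begin{namedtheorem}{Pinwheel Lemma}\label{pinwheel}
Let $C_i$ $(i\in\bz_n)$ be AC corks with a common boundary $\Sigma$, such that $-C_0\cup_\Sigma C_i\cong S^4$ for all $i$. Let $Y$ be a compact connected $4$-manifold having $-\Sigma$ as a boundary component. Then $X=Y\cup_\Sigma C_0$ contains an AC cork $(C,h)$ of order $n$ with $\pi_1(X-C)\cong\pi_1(Y)$ and $X_{C,h^i}\cong Y\cup_\Sigma C_i$ rel boundary for all $i$.
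\end{namedtheorem}

\begin{proof}
Take a linear rotation $\rho$ of $B^4$ of order $n$ and disjoint $3$-balls $b_j\subset S^3$ $(j\in\bz_n)$ with $\rho(b_j)=b_{j-1}$. Identify every $b_j$ with one fixed ball in $\Sigma$, compatibly with $\rho$. Gluing $C_j$ to $B^4$ along $b_j$ for each $j$ gives the AC cork $C=C_0\bcs\cdots\bcs C_{n-1}$. Its boundary is a connected sum of $n$ copies of $\Sigma$. The rotation $\rho$ induces a diffeomorphism $h$ of $\del C$, of order $n$, carrying the $j$th copy to the $(j-1)$st by the identity.

In the same way, form $Y'$ from $-B^4$ by gluing on $Y$ along $b_0$ and a copy of $-C_0$ along every other $b_j$. Then, rel boundary,
$$
Y'\cup_{h^i}C \ \cong \ (Y\cup C_i)\cs(-C_0\cup C_{i+1})\cs\cdots\cs(-C_0\cup C_{i+n-1}) \ \cong \ Y\cup C_i .
$$
The case $i=0$ embeds $C$ in $X$ with exterior $Y'$, and $\pi_1(Y')\cong\pi_1(Y)$.
\end{proof}

\head{Middle levels}

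Wall's theorem states that every isometry between the intersection forms of two closed simply-connected $4$-manifolds is induced by a smooth h-cobordism \cite{wall}; see \cite{kreck} for this formulation. We need the following well-known consequence. The bounded case is also treated in \cite{ms}, and h-cobordisms with general boundary in \cite{goh}.

\begin{namedtheorem}{Middle Level Lemma}\label{middle}
Let $X$ and $X'$ be homeomorphic compact simply-connected $4$-manifolds, either closed or bounded by homology spheres. Fix a diffeomorphism $f\colon\del X\to\del X'$ and a $4$-ball $\beta\subset\interior X$. Then one can surger $X$ along circles in $\beta$, with belt spheres $A_1,\dots,A_k$, so that the result contains disjoint $2$-spheres $B_1,\dots,B_k$ with trivial normal bundles and $A_p\cdot B_q=\delta_{pq}$, and so that surgery on the $B_q$ yields $X'$ by a diffeomorphism extending $f$.
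\end{namedtheorem}

\begin{proof}
We first find an h-cobordism $W$ from $X$ to $X'$ whose side is the mapping cylinder of $f$. In the closed case this is Wall's theorem. Otherwise let $\phi\colon H_2(X)\to H_2(X')$ be an isometry. Since $\del X$ is a homology sphere, $\id\oplus\phi$ is an isometry between the forms of the closed simply-connected manifolds $\del(X\times I)=-X\cup X$ and $-X\cup_fX'$. Realize it by an h-cobordism, and glue this to $X\times I$ to obtain $W$. Then $W\simeq X$ and $\del W=-X\cup_fX'$. The inclusions of $X$ and $X'$ in $W$ are isomorphisms on $H_2$, the only reduced homology present, so they are homotopy equivalences.

The steps of Smale's proof that precede the Whitney trick are valid in dimension five \cite[\S7.1]{fq}, \cite[\S2]{kirby}. They build $W$ from $X\times I$ with $2$- and $3$-handles only, so that the belt spheres $A_p$ of the former and the attaching spheres $B_q$ of the latter satisfy $A_p\cdot B_q=\delta_{pq}$. As $X$ is simply-connected, the attaching circles of the $2$-handles can be isotoped into $\beta$.
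\end{proof}

\section{Enclosing Spheres}

Throughout this section $X=X_0,X_1,\dots,X_{n-1}$ are homeomorphic compact simply-connected $4$-manifolds, either closed or bounded by homology spheres, and $f_i\colon\del X\to\del X_i$ are diffeomorphisms with $f_0=\id$. The goal is to produce the data required by the Pinwheel Lemma.

\begin{namedtheorem}{Common Complement Theorem}\label{common}
There are AC corks $C_0,\dots,C_{n-1}$ with a common boundary $\Sigma$, and a compact connected $4$-manifold $Y$ with $\del Y=\del X\sqcup-\Sigma$, such that for each $i$ the map $f_i$ extends to a diffeomorphism $Y\cup_\Sigma C_i\to X_i$, and $-C_0\cup_\Sigma C_i\cong S^4$. If $X$ is closed, then $Y$ can be taken to be simply-connected.
\end{namedtheorem}

We shall realize all the $X_i$ as surgeries on spheres in one manifold $Z$, enclose those spheres in a submanifold $V$, and obtain the $C_i$ by surgering $V$.

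\head{A common middle level}

Choose disjoint $4$-balls $\beta_1,\dots,\beta_{n-1}$ in the interior of $X$. Applied to $X_i$, $f_i$ and $\beta_i$, Lemma~\ref{middle} gives a manifold $Z_i$ that agrees with $X$ outside $\beta_i$. It contains a family $\cA_i$ of belt spheres and an algebraically dual family $\cB_i$. Isotope $\cB_i$ in $Z_i$ off the balls $\beta_j$ with $j\ne i$, which is possible because a ball is a neighborhood of a point.

Let $Z$ be the result of performing the surgeries in all of the balls. It contains all the families $\cA_i$ and $\cB_i$, which we put in general position. Set $\cA_0=\cB_0=\varnothing$ and
$$
\cS_i \ = \ \cB_i\ \cup\ \bigcup_{j\ne i}\cA_j \qquad (0\le i<n).
$$
In particular $\cS_0$ consists of all the belt spheres. Surgery on the $\cA_j$ with $j\neq i$ turns $Z$ back into $Z_i$, so the following hold.
\begin{enumerate}
\item[(S1)] The spheres in $\cS_i$ are disjoint, and surgery on them yields $X_i$ by a diffeomorphism extending $f_i$.
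\item[(S2)] Each $A\in\cA_i$ has a \emph{partner} $A^*\in\cB_i$, and this matches $\cA_i$ with $\cB_i$. We have $A\cdot A^*=1$, and $A\cdot S=0$ for all the other spheres $S$.
\end{enumerate}
Nothing is assumed about how $\cB_i$ meets $\cB_j$.

\begin{namedtheorem}{Complement Lemma}\label{complement}
The families $\cB_i$ can be isotoped, preserving \textup{(S1)} and \textup{(S2)}, so that the union of all the spheres has simply-connected complement in $Z$.
\end{namedtheorem}

\begin{proof}
Let $\pi$ be the fundamental group of this complement, and write $\mu_S$ for a meridian of the sphere $S$. By Casson \cite[Lecture I]{casson}, pushing a finger of a sphere $B$ through a sphere $S$ replaces $\pi$ with its quotient by the relation $[\mu_B,g\mu_Sg^{-1}]=1$, where $g\in\pi$ can be prescribed by the choice of the guiding arc. We allow such a move when $B\in\cB_i$ and $S\notin\cS_i$. It is then an isotopy of the family $\cS_i$ and does not affect any other $\cS_j$, so it preserves (S1) and (S2).

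The complement of $\cS_i$ in $Z$ is the complement of some circles in $X_i$, and so is simply-connected. Hence the finitely generated group $\pi$ is generated by finitely many conjugates of meridians of spheres $S\notin\cS_i$. For any $B\in\cB_i$, finitely many allowed moves therefore make $\mu_B$ central. Do this for every $i$ and every $B\in\cB_i$.

These $B$ are exactly the spheres outside $\cS_0$, so the $\mu_B$ normally generate $\pi$. Thus $\pi$ is abelian and generated by the $\mu_B$. Write $B=A^*$. By (S2), a parallel copy of $A$, punctured where it meets the other spheres, shows that $\mu_B$ is null-homologous. So $\pi=1$.
\end{proof}

\head{Envelopes}

Position the spheres as in Lemma~\ref{complement}, join each of them by an arc to a base point, and let $U$ be a regular neighborhood of the spheres and arcs. Then $Z-\interior U$ is simply-connected.

The manifold $U$ is obtained from a boundary sum of copies of $S^2\times D^2$ by one plumbing for each double point. It has the following standard diagram \cite[\S6.1]{gs}, \cite[\S3]{kirby}; see also \cite[\S2.3]{ladu}. For each sphere $S$ there is an embedded disk $\Delta_S\subset S^3$, and a $0$-framed $2$-handle is attached along $K_S=\del\Delta_S$. The sphere is the union of the core of this handle and a pushed-in copy of $\Delta_S$. The disks meet only in clasps, one for each double point and with the same sign. Each clasp lies at the tip of a thin finger of one of its two disks, and this finger is encircled by a small dotted circle that misses all the disks.

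The order of the clasps along $K_S$ is the order in which a system of arcs in $S$, running to its double points, leaves a base point of $S$. This order can be chosen freely, and we arrange that
\begin{equation}\label{order}
\text{along each $K_R$, the clasps with any one $K_S$ are consecutive.} \tag{$*$}
\end{equation}

\begin{definition}
An \emph{envelope} is a submanifold $V\subset\interior Z$ obtained from $U$ as follows. First attach some $1$-handles, drawn as further dotted circles split from the diagram, and let $L$ be the resulting boundary. Then, for each dotted circle $J$, old or new, attach one $2$-handle $D_J$ along a curve that is homotopic in $L$ to the meridian $x_J$ of $J$.
\end{definition}

\begin{namedtheorem}{Surgery Lemma}\label{surgery}
Let $V$ be an envelope, and let $C_i$ be the result of surgering $V$ along $\cS_i$. Then $C_i$ is an AC cork and $-C_0\cup_{\del V}C_i\cong S^4$.
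\end{namedtheorem}

\begin{proof}
The $3$-manifold $L$ is $0$-surgery on the link $\Lambda$ formed by the $K_S$ and the dotted circles. So $\pi_1(L)$ is the quotient of $\pi_1(S^3-\Lambda)$ by the longitudes. Sliding a curve over a component of $\Lambda$ is an isotopy in $L$, and it multiplies the curve by any desired conjugate of that longitude or its inverse. We may therefore assume that the attaching circle of each $D_J$ is homotopic to $x_J$ already in $S^3-\Lambda$.

Let $\cT$ be any subfamily of pairwise disjoint spheres. Surgery on $\cT$ is effected by putting dots on the circles $K_S$ with $S\in\cT$, which adds generators $\mu_S$ to the $x_J$. Read the words of the $2$-handles from a system of disjoint spanning disks for the dotted circles that includes these $\Delta_S$. The word of $D_J$ is $x_J$, so by handle slides we can delete the letters $x_J$ from the other words. What is left of the word of $K_R$, for $R\notin\cT$, has one letter for each clasp with a disk $\Delta_S$, $S\in\cT$. By \eqref{order} it equals
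\begin{equation}\label{word}
\prod_{S\in\cT}\mu_S^{\,R\cdot S},
\end{equation}
with the factors in some order.

Take $\cT=\cS_i$. The spheres outside $\cT$ are the $A\in\cA_i$, and the partners $A^*$ of the $A\in\cA_j$ with $j\ne i$. By (S2) and \eqref{word}, a sphere $A$ of the first kind has the word $\mu_{A^*}$. Use these handles to delete all the letters $\mu_B$ with $B\in\cB_i$ from the remaining words. Then a sphere $A^*$ of the second kind has the word $\mu_A$. Every generator is now the word of exactly one $2$-handle, so $C_i$ is an AC cork.

Next take $\cT=\bigcup_{j\ne i}\cA_j$, and let $V'$ be the result of surgering $V$ along $\cT$, with its diagram as it stands before any deletion of letters. Form a $5$-manifold $T$ from $V'\times I$ by attaching $3$-handles along $\cA_i\times\{0\}$ and $\cB_i\times\{1\}$. Then $\del T=-C_0\cup_{\del V}C_i$. The attaching sphere of each $3$-handle runs once over the thickened $2$-handle belonging to the same sphere, and misses all the other $2$-handles. These pairs cancel, so $T\cong E\times I$, where $E$ is obtained from the diagram of $V'$ by erasing the circles $K_S$ with $S\in\cA_i\cup\cB_i$. Apart from the $D_J$, the $2$-handles of $E$ belong to the partners $A^*$ of the spheres $A\in\cT$, and \eqref{word} gives them the words $\mu_A$. Hence $E$ is an AC cork, $T\cong B^5$, and $\del T\cong S^4$.
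\end{proof}

\head{Handle slides}

It remains to find an envelope. Give $Z-\interior U$ a handle structure relative to $\del U$ with no $0$-handles, and with one $4$-handle if $Z$ is closed and none otherwise. Let $L$ be the level just above the $1$-handles. From now on the \emph{word} of a $2$-handle $H$ in this structure is the class $r(H)\in\pi_1(L)$ of its attaching circle. If $Z$ is closed, the level $L^*$ just above the $2$-handles bounds the union of the $3$- and $4$-handles. Then $F=\pi_1(L^*)$ is free, and the belt circle of $H$ defines a \emph{dual word} $s(H)\in F$. Both are defined up to conjugacy, and we fix representatives. Since $Z-\interior U$ is simply-connected, the words normally generate $\pi_1(L)$ and the dual words normally generate $F$.

In the closed case we use Stong's rule \cite[pp.\,499--500]{stong}, \cite[\S\S6--7]{kirby}. \emph{Given distinct $2$-handles $H$ and $H'$, elements $a\in\pi_1(L)$ and $b\in F$, and a sign $\varepsilon$, one can slide $H$ over $H'$ so that}
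\begin{equation}\label{slide}
r(H)\ \longmapsto\ r(H)\,a\,r(H')^{\varepsilon}a^{-1},
\qquad
s(H')\ \longmapsto\ s(H')\,b\,s(H)^{-\varepsilon}b^{-1},
\end{equation}
\emph{and no other word or dual word changes.}

To see this, recall that a slide of $H$ over $H'$ along an arc, viewed upside down, is a slide of $H'$ over $H$ along the same arc with the opposite sign. This gives \eqref{slide}, with $a$ and $b$ recording the class of the arc in $L$ and in $L^*$. The arc lies in $M=L\cap L^*$, which is a link exterior in both levels, so $\pi_1(M)$ maps onto each of $\pi_1(L)$ and $F$. The kernel of the first map contains the meridians of the attaching circles, whose images in $F$ are the dual words. That kernel therefore maps onto $F$, so $\pi_1(M)\to\pi_1(L)\times F$ is onto. Thus $a$ and $b$ can be chosen independently.

\begin{namedtheorem}{Envelope Lemma}\label{envelope}
There is an envelope $V$. If $X$ is closed, it can be chosen so that $Z-\interior V$ is simply-connected.
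\end{namedtheorem}

\begin{proof}
Draw the $1$-handles as new dotted circles. For each dotted circle $J$, old or new, create a cancelling $2/3$-handle pair, and slide its $2$-handle $D_J$ over the original $2$-handles until $r(D_J)=x_J$. This is possible because their words normally generate $\pi_1(L)$. The union $V$ of $U$, the $1$-handles and the $D_J$ is an envelope.

Now suppose that $X$ is closed. Let $y_1,\dots,y_m$ be a basis of $F$ for the current handle structure, and let $H_1,\dots,H_\ell$ be the $2$-handles outside $V$. Turning $Y=Z-\interior V$ upside down shows that
$$
\pi_1(Y) \ = \ (\,y_1,\dots,y_m \mid s(H_1),\dots,s(H_\ell)\,).
$$
We have $X\cong Y\cup C_0$ with $C_0$ contractible by Lemma~\ref{surgery}, so $H_1(Y;\bz)=0$. Hence the $s(H_k)$ generate $F/[F,F]=\bz^m$, and elementary row operations reduce their images to the standard basis followed by zeros. Applying the inverse operations in $F$ to $(y_1,\dots,y_m,1,\dots,1)$ gives elements $t_1,\dots,t_\ell$ that \emph{generate} $F$ and satisfy $t_k\equiv s(H_k)$ modulo $[F,F]$. We replace $s(H_k)$ by $t_k$ in three steps.

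\emph{Step 1.} For each basis element $y$, create a cancelling $1/2$-handle pair. Its $2$-handle $D_y$ has $r(D_y)=z_y$, the new generator, and $s(D_y)=1$. Slide the older $2$-handles over $D_y$ until $s(D_y)=y$. This is possible by \eqref{slide} because their dual words normally generate $F$. Those dual words do not change, and their words change only by conjugates of $z_y^{\pm1}$.

\emph{Step 2.} Slide $D_y$ over $H_k$ twice, with opposite signs and with $a=1$ both times. By \eqref{slide} the word of $D_y$ returns to $z_y$, and the only net effect is to multiply $s(H_k)$ by
$$
(b\,y^{-1}b^{-1})(c\,y\,c^{-1}),
$$
where $b,c\in F$ are arbitrary. The set of such elements is closed under conjugation and inversion and contains the commutators of the basis elements, so it generates $[F,F]$. Repeating this move, we reach $s(H_k)=t_k$ for every $k$.

\emph{Step 3.} Slide the $D_J$ over the $D_y$ to remove the conjugates of $z_y^{\pm1}$ acquired in Step 1. This restores $r(D_J)=x_J$, and among the dual words it changes only the $s(D_y)$.

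The union of $U$, all the $1$-handles, the $D_J$ and the $D_y$ is again an envelope. Its exterior has fundamental group $(\,y_1,\dots,y_m\mid t_1,\dots,t_\ell\,)=1$.
\end{proof}

\head{Proof of the Common Complement Theorem \ref{common}}

Take the envelope $V$ of Lemma~\ref{envelope}, and put $Y=Z-\interior V$ and $\Sigma=\del V$. Let $C_i$ be $V$ surgered along $\cS_i$. Then $Y\cup_\Sigma C_i$ is $Z$ surgered along $\cS_i$, so $f_i$ extends to a diffeomorphism $Y\cup_\Sigma C_i\to X_i$ by (S1). Lemma~\ref{surgery} gives the required properties of the $C_i$. \qed

\section{Main Result}

The following is Theorem 3.1 of \cite{ms}. Its closed case contains the theorem stated in the introduction.

\begin{namedtheorem}{Finite Cork Theorem}\label{main}
Let $X=X_0,X_1,\dots,X_{n-1}$ be homeomorphic compact simply-connected $4$-manifolds, either closed or bounded by homology spheres, and let $f_i\colon\del X\to\del X_i$ be any diffeomorphisms with $f_0=\id$. Then $X$ contains an AC cork $(C,h)$ of order $n$ such that each $f_i$ extends to a diffeomorphism $X_{C,h^i}\to X_i$. If $X$ is closed, then $C$ can be chosen so that $X-C$ is simply-connected.
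\end{namedtheorem}

\begin{proof}
Take $Y$ and $C_0,\dots,C_{n-1}$ from Theorem~\ref{common}, and identify $X$ with $Y\cup C_0$ rel boundary. The Pinwheel Lemma~\ref{pinwheel} gives an AC cork $(C,h)$ of order $n$ in $X$ with $X_{C,h^i}\cong Y\cup C_i$ rel boundary, and $f_i$ extends to a diffeomorphism from the latter manifold to $X_i$. In the closed case $\pi_1(X-C)\cong\pi_1(Y)=1$.
\end{proof}

\begin{remarks}
{\bf a)} The homeomorphisms between the $X_i$ are used only to know that their intersection forms are isometric. Stong's rule and the three steps in Lemma~\ref{envelope} are used only to make $X-C$ simply-connected.

{\bf b)} The involutory theorem of \cite{cfhs,matveyev} is recovered as the case $n=2$. The Consolidation and Separation Theorems of \cite{ms}, which concern corks given in advance, are neither used nor reproved here.
\end{remarks}

\end{document}
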